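# An elementary proof of the sharp bound on the number of Pollicott–Ruelle resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datchev, Dyatlov and Zworski proved that a contact Anosov flow on an $n$-manifold has $O(E^{(n-1)/2})$ resonances within any fixed distance of a large real number $E$. We give a short, self-contained proof using Fourier series, integration by parts, Schur's test and Jensen's formula. The same proof gives the fractal Weyl bound of Faure and Tsujii for general Anosov flows.

## 1. Introduction

### Setting

Let $\varphi_t$ be a $C^\infty$ Anosov flow, with generator $V$, on a closed Riemannian manifold $X$ of dimension $n$. Thus there are a continuous invariant splitting $TX=\mathbb RV\oplus E_u\oplus E_s$ and a time $T>0$ such that
$$
\|d\varphi_t|_{E_s}\|\le \tfrac14,\qquad \|d\varphi_{-t}|_{E_u}\|\le\tfrac14\qquad(t\ge T).\tag{1}
$$
Let $\alpha$ be the invariant one-form with $\alpha(V)=1$ and kernel $E_u\oplus E_s$. For a contact flow, $\alpha$ is the contact form and is smooth.

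For $f\in C^\infty(X)$ and $\operatorname{Im}\lambda>0$ put
$$
R(\lambda)f=\int_0^\infty e^{i\lambda t}\,f\circ\varphi_{-t}\,dt .
$$
The family $R(\lambda):C^\infty(X)\to\mathcal D'(X)$ continues meromorphically to $\mathbb C$ [BL, FS]. Our argument reproves this. The poles are the *Pollicott–Ruelle resonances*, and the multiplicity of a resonance is the rank of the residue. Let $\mathcal N(E,\beta)$ be the number of resonances, with multiplicity, in the disc $|\lambda-E|\le\beta$.

This agrees with the definition in [FS, DDZ]. There the resonances are the eigenvalues of $-iV$ on a Hilbert space of distributions which contains $C^k(X)$ for some $k$, and in which $C^\infty(X)$ is dense. For large $\operatorname{Im}\lambda$, the function $u=iR(\lambda)f$ is $C^k$ and solves $(-iV-\lambda)u=f$. So $iR(\lambda)$ is the restriction of the resolvent to $C^\infty(X)$. By analytic continuation and density, the rank of its residue is the algebraic multiplicity of the eigenvalue.

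### Known results

Faure and Sjöstrand [FS] proved that there are $o(E^{n-1/2})$ resonances with $|\operatorname{Re}\lambda-E|\le\sqrt E$ and $\operatorname{Im}\lambda>-\beta$.

Datchev, Dyatlov and Zworski [DDZ] proved $\mathcal N(E,\beta)=O(E^{(n-1)/2})$ for contact flows. This is sharp for geodesic flows of hyperbolic surfaces. Their proof combines the escape function of [FS] with a regularized escape function from [SZ]. It uses an exotic pseudodifferential calculus with two small parameters, second microlocalization from [DD], and sharp Gårding inequalities.

Faure and Tsujii [FT1] proved $\mathcal N(E,\beta)=O(E^{(n-1)/(1+\theta)})$ when $\alpha$ is $\theta$-Hölder, which gives a second proof in the contact case. They develop a wave-packet calculus for a metric on $T^*X$, prove a propagation theorem in that calculus, and construct an escape function adapted to the metric. Their work [FT2] on the band structure of contact flows builds on this calculus.

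### The result

Let $\omega:(0,1]\to(0,\infty)$ be concave and nondecreasing, with $\omega(r)\ge r$. Assume that, in local coordinates, $|\alpha(x)-\alpha(x')|\le C\omega(|x-x'|)$ for nearby points $x\neq x'$.

**Theorem.** *For every $\beta>0$ there is $C_\beta$ such that*
$$
\mathcal N(E,\beta)\le C_\beta\, r^{-(n-1)}\qquad\text{whenever } E\in\mathbb R,\quad 0<r\le1,\quad |E|\,r\,\omega(r)\le1 .
$$

This has three consequences as $E\to\infty$.

**(a) Contact flows.** Take $\omega(r)=r$ and $r=E^{-1/2}$. With $P=-ihV$, $E=1/h$ and $\beta=C_0$, we get
$$
\#\operatorname{Res}(P)\cap D(1,C_0h)=O\big(h^{-\frac{n-1}2}\big)\qquad\text{for every }C_0>0 .
$$
This is the main theorem of [DDZ].

**(b) General Anosov flows.** If $\alpha$ is $\theta$-Hölder, take $\omega(r)=r^\theta$ and $r=E^{-1/(1+\theta)}$. This gives the bound of [FT1] stated above.

**(c) Volume-preserving flows in dimension three.** For these flows $E_u\oplus E_s$ is Zygmund regular [FH], and therefore has modulus of continuity $\omega(r)=r\log(e/r)$. Taking $r=(E\log E)^{-1/2}$ gives $\mathcal N(E,\beta)=O(E\log E)$, where (b) gives $O(E^{1+\varepsilon})$.

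### What is new

The main contribution is the proof. The extension to a general modulus of continuity, and with it (c), comes at no extra cost. The proof uses no pseudodifferential or wave-packet calculus, no propagation theorem, and no earlier result on resonances. Three things make it short.

1. We integrate exactly along flow lines and pass to a transfer operator on transversals. This removes the need for localization in energy.
2. We expand in Fourier series on cubes of a single size $r$, with frequencies centred at $E\alpha$. Invariance of $\alpha$ then removes $E$ from all estimates, by the identity (8).
3. The resulting matrix is strictly triangular, up to rapidly decaying entries. We bound the triangular part by orthogonality alone. The anisotropic weight can therefore be an explicit step function, and $E_u$ and $E_s$ need only be continuous.

The ingredients have precedents. Reduction to maps between transversals is classical; see [R] and, for recent counting results in Gevrey regularity, [J]. Frequency-dependent covers were combined with Jensen's formula for Schottky groups in [GLZ]. The scale $r$ and the localization near $E\alpha$ are those of [DDZ, FT1]. Dyadic conical levels, the triangular splitting and the factorization in Section 5 are adapted from Baladi and Tsujii [BT]. The windowed Fourier expansion is that of [DGM].

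**Conventions.** Put $m=n-1$. Constants never depend on $E$, $r$, $\lambda$ or matrix indices. Replacing $r$ by $\min(r,r_0)$, we may assume that $r\le r_0$ for a small constant $r_0$.

## 2. Reduction to a transfer operator

By the flow box theorem and compactness, we can choose finitely many disjoint open balls $B_\nu\subset\mathbb R^m$, open intervals $I_\nu\subset(T,T+1)$, and a smooth map $\sigma$ from $B=\bigcup B_\nu$ to $X$, such that the maps
$$
B_\nu\times I_\nu\ni(y,t)\longmapsto\varphi_t(\sigma(y))
$$
are diffeomorphisms onto open sets $U_\nu$ covering $X$. Denote their inverses by $x\mapsto(\pi_\nu(x),t_\nu(x))$.

Take a partition of unity $\psi_\nu\in C_c^\infty(U_\nu;[0,1])$. Take $\rho\in C_c^\infty(B;[0,1])$ equal to $1$ on each $\pi_\nu(\operatorname{supp}\psi_\nu)$. Define
$$
Su=\rho\cdot(u\circ\sigma),\qquad
J_\lambda v=\sum_\nu\psi_\nu e^{i\lambda t_\nu}\,v\circ\pi_\nu,\qquad
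K_\lambda f=\sum_\nu\psi_\nu\int_0^{t_\nu}e^{i\lambda t}f\circ\varphi_{-t}\,dt .
$$
Let $\operatorname{Im}\lambda>0$. Splitting the integral for $R(\lambda)f(x)$ at $t=t_\nu(x)$ gives $R(\lambda)=K_\lambda+J_\lambda SR(\lambda)$. On $C^0(X)$ we have $\|J_\lambda S\|\le e^{-T\operatorname{Im}\lambda}<1$. Hence
$$
R(\lambda)=K_\lambda+\sum_{j\ge0}J_\lambda M_\lambda^{\,j}SK_\lambda,\qquad M_\lambda:=SJ_\lambda .\tag{2}
$$

The operator $M_\lambda$ is defined for all $\lambda\in\mathbb C$. It is a finite sum of *branches*
$$
v\longmapsto g\,e^{i\lambda\tau}\,v\circ F,
\qquad g=\rho\cdot(\psi_\nu\circ\sigma),\quad \tau=t_\nu\circ\sigma,\quad F=\pi_\nu\circ\sigma .
$$
Here $\tau$ and $F$ are smooth near $\operatorname{supp}g$. Since $\sigma$ is transverse to $V$, the map $F$ is a local diffeomorphism. After splitting $g$ by a further finite partition of unity, we may assume that $F$ is bi-Lipschitz on a neighbourhood of $\operatorname{supp}g$. A change of variables then gives
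$$
\|M_\lambda\|_{L^2(\mathbb R^m)\to L^2(\mathbb R^m)}\le C_1\,\mu(\lambda),\qquad \mu(\lambda):=\max_{T\le t\le T+1}|e^{i\lambda t}| .\tag{3}
$$

We need two geometric facts about a branch. Differentiating $\sigma(y)=\varphi_{\tau(y)}(\sigma(F(y)))$ gives
$$
d\sigma(y)=V\,d\tau(y)+d\varphi_{\tau(y)}\,d\sigma(F(y))\,F'(y).\tag{4}
$$
First, let $a=\sigma^*\alpha$, viewed as a map $B\to\mathbb R^m$. Applying the invariant form $\alpha$ to (4) gives
$$
a(y)=\nabla\tau(y)+F'(y)^{\top}a(F(y)).\tag{5}
$$

Second, for $y\in B$ and $\xi\in\mathbb R^m$, let $\tilde\xi$ be the unique covector at $\sigma(y)$ with $\tilde\xi(V)=0$ and $\tilde\xi\circ d\sigma(y)=\xi$. Put
$$
|\xi|^u_y=\|\tilde\xi|_{E_u}\|,\qquad |\xi|^s_y=\|\tilde\xi|_{E_s}\|,\qquad \|\xi\|_y=\max(|\xi|^u_y,|\xi|^s_y).
$$
The two seminorms depend continuously on $y$. Their maximum is equivalent to the Euclidean norm, uniformly on compact subsets of $B$. By (4), if $\eta$ at $F(y)$ corresponds to $\tilde\eta$, then $F'(y)^\top\eta$ at $y$ corresponds to $\tilde\eta\circ d\varphi_{-\tau(y)}$. So (1) gives
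$$
|F'(y)^\top\eta|^u_y\le\tfrac14|\eta|^u_{F(y)},\qquad |F'(y)^\top\eta|^s_y\ge4|\eta|^s_{F(y)} .\tag{6}
$$

## 3. An almost triangular matrix

Let $Q_p=p+[-r,r]^m$, and let $\Lambda$ be the set of $p\in r\mathbb Z^m$ for which $Q_p$ meets $\operatorname{supp}\rho$. For small $r_0$ these cubes lie in a fixed compact subset of $B$. The assumptions on $\omega$ give
$$
|a(y)-a(p)|\le C\omega(r)\qquad(p\in\Lambda,\ y\in Q_p).
$$
Also $\#\Lambda\le Cr^{-m}$.

Fix a real $\chi\in C_c^\infty((-1,1)^m)$ with $\sum_{k\in\mathbb Z^m}\chi(z-k)^2=1$. For $(p,\xi)\in\Lambda\times\mathbb Z^m$ define
$$
e_{p,\xi}(p+rz)=(2\pi r)^{-m/2}\chi(z)\,e^{i(\xi+Era(p))\cdot z},\qquad (Gv)_{p,\xi}=\langle v,e_{p,\xi}\rangle_{L^2}.
$$
By Parseval's identity on $(-\pi,\pi)^m$, the operator $G$ maps $L^2(\mathbb R^m)$ to $\ell^2(\Lambda\times\mathbb Z^m)$, and $G^*G$ is multiplication by $\sum_{p\in\Lambda}\chi((y-p)/r)^2$. This function is at most $1$, and equals $1$ on $\operatorname{supp}\rho$. Therefore $\mathbf M_\lambda:=GM_\lambda G^*$ satisfies
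$$
\|\mathbf M_\lambda\|_{\ell^2\to\ell^2}\le C_1\mu(\lambda),\qquad M_\lambda^{\,j}S=G^*\mathbf M_\lambda^{\,j}GS\quad(j\ge0).\tag{7}
$$

The entries of $\mathbf M_\lambda$ are $\langle M_\lambda e_{q,\eta},e_{p,\xi}\rangle$. Such an entry vanishes unless $F(Q_p\cap\operatorname{supp}g)$ meets $Q_q$ for some branch. Since $F$ is bi-Lipschitz, the matrix is *sparse*: each $p$ interacts with at most $C$ values of $q$, and each $q$ with at most $C$ values of $p$.

Define the *level* of an index by
$$
\operatorname{lev}(p,\xi)=\lfloor\log_2W(p,\xi)\rfloor,\qquad
W(p,\xi)=\begin{cases}\max(1,|\xi|_p^u)&\text{if }|\xi|^u_p>|\xi|^s_p,\\[2pt] 1/\max(1,|\xi|_p^s)&\text{otherwise.}\end{cases}
$$
Note that $2^{\pm\operatorname{lev}(p,\xi)}\le C(1+|\xi|)$. The first lemma says that the dynamics lowers the level of every large frequency.

**Lemma 1.** *Let $r_0$ be small enough. Suppose that, for some branch, $y\in Q_p\cap\operatorname{supp}g$ and $F(y)\in Q_q$. If $\operatorname{lev}(p,\xi)\ge\operatorname{lev}(q,\eta)$, then*
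$$
|\xi|+|\eta|\le C\big(1+|F'(y)^\top\eta-\xi|\big).
$$

*Proof.* Suppose that $\|\eta\|_q\ge2$ and $|F'(y)^\top\eta-\xi|\le\varepsilon\|\eta\|_q$. If the constants $\varepsilon$ and $r_0$ are small, then (6) and the uniform continuity of the seminorms in the base point give
$$
|\xi|_p^u\le\tfrac12\|\eta\|_q,\qquad |\xi|_p^s\ge4|\eta|_q^s-\|\eta\|_q .
$$
There are two cases.

- If $|\eta|^u_q>|\eta|^s_q$, then $W(q,\eta)=\|\eta\|_q$, while $W(p,\xi)\le\max(1,|\xi|^u_p)\le\frac12\|\eta\|_q$.
- Otherwise $W(q,\eta)=1/\|\eta\|_q$ and $|\xi|^s_p\ge3\|\eta\|_q>|\xi|_p^u$. So $W(p,\xi)\le1/(3\|\eta\|_q)$.

In both cases $W(p,\xi)\le\frac12W(q,\eta)$, which contradicts the hypothesis on the levels. Hence $\|\eta\|_q\le2+\varepsilon^{-1}|F'(y)^\top\eta-\xi|$. The lemma follows, because $|\xi|\le|F'(y)^\top\eta-\xi|+C|\eta|$. ∎

**Lemma 2.** *If $\operatorname{lev}(p,\xi)\ge\operatorname{lev}(q,\eta)$, then for every $N\in\mathbb N$ and $\lambda\in\mathbb C$,*
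$$
|\langle M_\lambda e_{q,\eta},e_{p,\xi}\rangle|\le C_N\,\mu(\lambda)\left(\frac{1+|\lambda-E|}{1+|\xi|+|\eta|}\right)^{N}.
$$

*Proof.* Fix a branch, and write $y=p+rz$ and $F(y)=q+rw(z)$. The contribution of the branch is
$$
(2\pi)^{-m}\int b(z)\,e^{i\Phi(z)}\,e^{i\Psi(z)}\,dz,
$$
where
$$
\begin{aligned}
b(z)&=g(y)\,e^{i(\lambda-E)\tau(y)}\chi(z)\chi(w(z)),\\
\Phi(z)&=E\big(\tau(y)+r\,a(q)\cdot w(z)-r\,a(p)\cdot z\big),\\
\Psi(z)&=\eta\cdot w(z)-\xi\cdot z .
\end{aligned}
$$
All estimates below are on $\operatorname{supp}b\subset[-1,1]^m$, where $y\in Q_p\cap\operatorname{supp}g$ and $F(y)\in Q_q$.

For $|\gamma|\ge1$ we have $\partial^\gamma w=r^{|\gamma|-1}(\partial^\gamma F)(y)=O(1)$. By (5),
$$
\nabla\Phi=Er\Big(a(y)-a(p)+F'(y)^\top\big(a(q)-a(F(y))\big)\Big)=O\big(|E|\,r\,\omega(r)\big)=O(1).\tag{8}
$$
For $|\gamma|\ge2$, differentiate the definition of $\Phi$, in which $a(p)$ and $a(q)$ are constant vectors. This gives $\partial^\gamma\Phi=O(|E|r^2)=O(1)$. Consequently
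$$
\|be^{i\Phi}\|_{C^N}\le C_N\,\mu(\lambda)(1+|\lambda-E|)^N .
$$

This proves the lemma when $|\xi|+|\eta|$ is bounded. When $|\xi|+|\eta|$ is large, Lemma 1 gives
$$
|\nabla\Psi|=|F'(y)^\top\eta-\xi|\ge(|\xi|+|\eta|)/C,
$$
while every derivative of $\Psi$ is $O(|\xi|+|\eta|)$. Integrate by parts $N$ times with the operator $-i|\nabla\Psi|^{-2}\,\nabla\Psi\cdot\nabla$, which fixes $e^{i\Psi}$. This bounds the integral by $C_N\|be^{i\Phi}\|_{C^N}(|\xi|+|\eta|)^{-N}$. ∎

## 4. A contraction plus an operator of rank $O(r^{-m})$

For an integer $\kappa\ge1$, let $\mathcal H$ be the Hilbert space of sequences with norm
$$
\|c\|_{\mathcal H}^2=\sum_{p,\xi}\big|2^{\kappa\operatorname{lev}(p,\xi)}c_{p,\xi}\big|^2 .
$$
For $\Xi\ge1$, let $\Pi$ be the coordinate projection onto the indices with $|\xi|\le\Xi$. From now on, unmarked operator norms are taken on $\mathcal H$, and constants may depend on $\beta$.

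**Lemma 3.** *There are $\kappa$, $\Xi$ and $H>0$, independent of $E$ and $r$, with the following property. Put $\lambda_0=E+iH$ and $\Omega=\{|\lambda-\lambda_0|<H+\beta+1\}$. The matrices $\mathbf M_\lambda$ define a holomorphic family of bounded operators on $\mathcal H$, and*
$$
\|\mathbf M_{\lambda_0}\|\le\tfrac14,\qquad \|\mathbf M_\lambda\|\le C,\qquad\|(1-\Pi)\mathbf M_\lambda\|\le\tfrac12\qquad(\lambda\in\Omega).
$$

*Proof.* Write $\mathbf M_\lambda=\mathbf L+\mathbf U$, where $\mathbf L$ keeps the entries with $\operatorname{lev}(p,\xi)<\operatorname{lev}(q,\eta)$.

*Choice of $\kappa$.* Let $P_k$ be the coordinate projection onto level $k$. Then
$$
\mathbf L=\sum_{j\ge1}\mathbf L_j,\qquad \mathbf L_j=\sum_{k\in\mathbb Z}P_{k-j}\mathbf M_\lambda P_k .
$$
The weight is constant on each level. So by (7), each block $P_{k-j}\mathbf M_\lambda P_k$ has norm at most $2^{-\kappa j}C_1\mu(\lambda)$ on $\mathcal H$. For fixed $j$ the blocks have orthogonal domains and orthogonal ranges, so $\mathbf L_j$ obeys the same bound. Hence
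$$
\|\mathbf L\|\le\frac{C_1\mu(\lambda)}{2^\kappa-1}.
$$
Fix $\kappa$ so that this is at most $\frac14$ on the half-plane $\operatorname{Im}\lambda\ge-\beta-1$. This half-plane contains $\Omega$ for every choice of $H$.

*Estimate of $\mathbf U$.* Passing to the normalized coordinate basis of $\mathcal H$ multiplies each entry by
$$
2^{\kappa(\operatorname{lev}(p,\xi)-\operatorname{lev}(q,\eta))}\le C(1+|\xi|+|\eta|)^{2\kappa}.
$$
Take $N=2\kappa+m+2$ in Lemma 2. In this basis the entries of $\mathbf U$ are at most
$$
C\mu(\lambda)(1+|\lambda-E|)^N(1+|\xi|+|\eta|)^{-m-2}.
$$
By Schur's test, the norm of a matrix is at most the supremum of its absolute row and column sums. Using sparsity and $\sum_{\xi\in\mathbb Z^m}(1+|\xi|)^{-m-1}<\infty$, we get
$$
\|\mathbf U\|\le C\mu(\lambda)(1+|\lambda-E|)^N,\qquad
\|(1-\Pi)\mathbf U\|\le\frac C\Xi\,\mu(\lambda)(1+|\lambda-E|)^N,
$$
with $C$ independent of $\Xi$ and $H$.

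*Choice of $H$ and $\Xi$.* We now have $\|\mathbf M_\lambda\|\le C\mu(\lambda)(1+|\lambda-E|)^N$ for all $\lambda$. The family is locally bounded and its entries are entire, so it is holomorphic. At $\lambda_0$ the bound equals $Ce^{-TH}(1+H)^N$. Fix $H$ so that this is at most $\frac14$. On $\Omega$, the quantity $\mu(\lambda)(1+|\lambda-E|)^N$ is then bounded by a constant. Finally, fix $\Xi$ so that $\|(1-\Pi)\mathbf U\|\le\frac14$ on $\Omega$. ∎

## 5. Proof of the theorem

**Step 1: a finite determinant.** Let $d=\operatorname{rank}\Pi$, so that $d\le C\,\#\Lambda\le Cr^{-m}$. For $\lambda\in\Omega$ define the holomorphic families
$$
\mathbf A_\lambda=(1-\Pi)\mathbf M_\lambda,\qquad
\mathbf Z_\lambda=\Pi\mathbf M_\lambda(1-\mathbf A_\lambda)^{-1},\qquad
\mathbf D_\lambda=(1-\mathbf Z_\lambda)|_{\operatorname{ran}\Pi}.
$$
Thus $\mathbf D_\lambda$ is a $d\times d$ matrix. Lemma 3 gives $\|\mathbf Z_\lambda\|\le C$ and $\|\mathbf Z_{\lambda_0}\|\le\frac12$. Hence
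$$
|\det\mathbf D_\lambda|\le C^d\quad\text{on }\Omega,\qquad|\det\mathbf D_{\lambda_0}|\ge2^{-d}.
$$
By Jensen's formula, the number of zeros of $\det\mathbf D_\lambda$ in the disc $|\lambda-\lambda_0|\le H+\beta$ is at most
$$
\frac{d\,\log(2C)}{\log\frac{H+\beta+1}{H+\beta}}\le C_\beta\,r^{-m}.\tag{9}
$$
This disc contains the disc $|\lambda-E|\le\beta$.

**Step 2: resonances are zeros of the determinant.** We have $1-\mathbf M_\lambda=(1-\mathbf Z_\lambda)(1-\mathbf A_\lambda)$, and $\mathbf Z_\lambda$ takes values in $\operatorname{ran}\Pi$. So, wherever $\det\mathbf D_\lambda\ne0$,
$$
(1-\mathbf M_\lambda)^{-1}=(1-\mathbf A_\lambda)^{-1}\big(1+\mathbf D_\lambda^{-1}\mathbf Z_\lambda\big).\tag{10}
$$

The rest of the argument is qualitative, so we fix $E$ and $r$. The operator $G$ maps smooth functions continuously to rapidly decreasing sequences. The weight of $\mathcal H$ and its reciprocal grow at most polynomially. Therefore $GSK_\lambda$ is an entire family of continuous operators $C^\infty(X)\to\mathcal H\cap\ell^2$. By duality, $G^*$ is continuous from $\mathcal H$ to $\mathcal D'(B)$. Each $\pi_\nu$ is a coordinate projection in a flow box, so $J_\lambda$ extends to an entire family $\mathcal D'(B)\to\mathcal D'(X)$.

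The operators defined by the matrix $\mathbf M_\lambda$ on $\ell^2$ and on $\mathcal H$ agree on $\mathcal H\cap\ell^2$, since finite truncations converge in both norms. Near $\lambda_0$ we have $\|\mathbf M_\lambda\|<1$, so (2) and (7) give
$$
R(\lambda)=K_\lambda+J_\lambda G^*(1-\mathbf M_\lambda)^{-1}GSK_\lambda .
$$
Inserting (10), we obtain
$$
R(\lambda)=Y_0(\lambda)+Y_1(\lambda)\,\mathbf D_\lambda^{-1}\,Y_2(\lambda),\tag{11}
$$
where $Y_0:C^\infty(X)\to\mathcal D'(X)$, $Y_1:\mathbb C^d\to\mathcal D'(X)$ and $Y_2:C^\infty(X)\to\mathbb C^d$ are holomorphic on $\Omega$.

Formula (11) continues $R$ meromorphically to $\Omega$, with poles only at zeros of $\det\mathbf D_\lambda$. Taking $E=0$ and $\beta$ arbitrarily large also proves the continuation to all of $\mathbb C$.

**Step 3: multiplicities.** Suppose that $\det\mathbf D_\lambda$ vanishes to order $k$ at $\lambda_1\in\Omega$. The Smith normal form over the ring of holomorphic germs at $\lambda_1$ gives
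$$
\mathbf D_\lambda=\Gamma_1(\lambda)\operatorname{diag}\big((\lambda-\lambda_1)^{k_1},\dots,(\lambda-\lambda_1)^{k_d}\big)\Gamma_2(\lambda).
$$
Here $\Gamma_1$ and $\Gamma_2$ are holomorphic and invertible near $\lambda_1$, each $k_j\ge0$, and $\sum k_j=k$.

By (11), the residue of $R(\lambda)f$ at $\lambda_1$ depends only on the first $k_j$ Taylor coefficients of the $j$-th component of $\Gamma_1(\lambda)^{-1}Y_2(\lambda)f$, for $j=1,\dots,d$. These are $k$ linear functionals of $f$, so the residue has rank at most $k$.

Thus $\mathcal N(E,\beta)$ is at most the number of zeros counted in (9), and $\mathcal N(E,\beta)\le C_\beta r^{-(n-1)}$. ∎
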